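\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Discrete breathers without energy threshold for generic and for analytic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Discrete breathers of arbitrarily low energy are expected only below a critical lattice dimension $d_c$, predicted to be at most two for analytic potentials and four for a class of $C^2$ potentials. We prove a necessary and sufficient condition for an energy threshold above the phonon spectrum, valid for hard anharmonicities and any dispersion relation of a finite-range lattice. We show that $d_c=\infty$ for generic $C^2$ potentials, and $d_c=4/(s-2)$ for generic $C^s$ potentials, $2<s<4$, on hypercubic lattices. Moreover, $d_c>2$ does not require nonanalyticity: honeycomb and diamond lattices with first- and second-neighbor interactions have no threshold for an open set of analytic potentials, and this family of lattices has $d_c=4$.
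\end{abstract}

\maketitle

Anharmonicity allows a perfectly periodic lattice to trap vibrational energy. The resulting localized periodic orbits, known as discrete breathers, exist in wide classes of models \cite{MacAub,AuKoKa,James} and have been observed in many experiments \cite{Review}. Whether they can be excited at low energies depends on the presence of an energy threshold.

The accepted picture goes back to Flach, Kladko, and MacKay \cite{FKM} and to Kastner \cite{Kastner1,Kastner2}. It rests on the hypothesis that weak breathers bifurcate from a band edge plane wave (see also \cite{DoFla}), and predicts a threshold for $d\geq d_c$, where
\begin{itemize}
\item $d_c\leq2$ for analytic potentials \cite{FKM},
\item $d_c=4$ for $C^2$ potentials with one-sided Taylor expansions \cite{Kastner1}, and $d_c=4/(r-2)$ for an anharmonicity $|x|^r$ \cite{Kastner2}.
\end{itemize}
Weinstein proved the corresponding statement for ground states of the discrete nonlinear Schr\"odinger equation \cite{Weinstein}, and small breathers in one- and two-dimensional Klein-Gordon lattices were constructed in \cite{BPP}. For Schr\"odinger equations it is also known that a threshold can be removed by a flat band \cite{ViJo} or, in the continuum, by a dispersion relation which is extremal on a sphere \cite{FJMM}.

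In this Letter, oscillator lattices are treated without a bifurcation hypothesis or an envelope approximation, and the potentials need not be even. We prove the following.
\begin{enumerate}
\item For a hard anharmonicity, a single norm of the spectral projection at the upper band edge decides whether breathers above the spectrum have a threshold, however degenerate this edge may be.
\item For generic $C^2$ potentials there is no threshold in any dimension. The value four is correct for the hard potentials of \cite{Kastner1}, and it is the generic value in $C^3$.
\item An open set of analytic potentials has no threshold on the honeycomb and diamond lattices with first- and second-neighbor interactions, although no band is flat. The lowest energies vanish like the powers $1/4$ and $1/8$ of the distance from the band edge.
\end{enumerate}

We consider real coordinates $x_i$, $i\in\mathbb{Z}^d\times\{1,\dots,f\}$, and a translation invariant Hamiltonian
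\begin{equation}\label{H}
\mathcal{H}=\sum_i\frac{\dot x_i^2}{2}+\sum_bU_b(y_b),\qquad y=Bx .
\end{equation}
There are finitely many terms $b$ per cell. Each $y_b$ is a finite linear combination of coordinates, such as $x_i$ for an on-site term or $x_i-x_j$ for a bond, and $B\neq0$. We write $U(y)=\sum_bU_b(y_b)$ and
\begin{equation}
U_b(y)=\tfrac12\kappa_by^2+R_b(y),
\end{equation}
where $R_b\in C^2$ and $R_b(0)=R_b'(0)=R_b''(0)=0$. The $\ell^2$ norm is denoted by $|\cdot|$ and the $\ell^p$ norm by $\|\cdot\|_p$. Let $Y$ be the closure of $B\ell^2$. The equilibrium is assumed to be stable, in the sense that $\sum_b\kappa_by_b^2\geq\kappa|y|^2$ on $Y$ for some $\kappa>0$. The dynamical matrix is $L=B^*\mathrm{diag}(\kappa_b)B$, and $\Omega^2$ is the maximum of its spectrum. The symbols $\lesssim$, $\gtrsim$, $\asymp$ hide positive constants depending only on the system.

A breather is a nonconstant periodic solution with $(\dot x,y)$ continuous in $\ell^2\times Y$. Its energy is $E$, its frequency $\omega$, and its amplitude $\sup_{b,t}|y_b|$. It is nonresonant if no $m\omega$, $m\geq1$, is a phonon frequency. A class of breathers has a threshold if $E$ has a positive lower bound on its members of sufficiently small amplitude. (The amplitude restriction is redundant if $\inf_{|y|\geq A}U_b(y)>0$ for all $A>0$.)

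We say that the anharmonicity is of order $r>2$ if
\begin{equation}\label{order}
R_b'(y)=\alpha_by^2+O(|y|^{r-1}),
\end{equation}
with $\alpha_b=0$ unless $3<r\leq4$. It is called hard if, in addition, near zero
\begin{equation}\label{hard}
R_b(y)+R_b(-y)\geq2\gamma_b|y|^r/r,\qquad\gamma_b>0,
\end{equation}
with $3\kappa\gamma_b>4\alpha_b^2$ in the case $r=4$. Some terms may instead be harmonic, provided that every coordinate has a hard on-site term.

If all $\kappa_b>0$, rescaling $y_b$ gives $\kappa_b=\kappa=1$. Analytic potentials $\kappa_by^2/2+\alpha_by^3/3+\beta_by^4/4+\dots$ are therefore hard of order four under the open condition
\begin{equation}\label{open}
\kappa_b>0,\qquad 3\kappa_b\beta_b>4\alpha_b^2 .
\end{equation}
For the Fermi-Pasta-Ulam chain, this is the condition found by James \cite{James}.

{\em Systems with an arbitrary phonon spectrum:} Let $\Pi_\mu$ be the spectral projection of $L$ onto $[\Omega^2-\mu,\Omega^2]$, and for $p\geq2$ set
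\begin{equation}
S_p(\mu)=\sup\{\|a\|_p^p:\ a=\Pi_\mu a,\ |a|=1\}\leq1 .
\end{equation}
The sequences are real; admitting complex ones changes $S_p$ by a bounded factor only.

{\bf Theorem 1.} {\em Let the anharmonicity be of order $r$.

(a) If $S_r(\mu)\lesssim\mu^\nu$ with $0<\nu\leq1$, all breathers with $\omega>\Omega$ and sufficiently small amplitude and energy obey
\begin{equation}\label{lower}
E^{(r-2)/2}\gtrsim(\omega^2-\Omega^2)^{1-\nu}.
\end{equation}

(b) If the anharmonicity is hard and $\mu/S_r(\mu)$ is sufficiently small, there is a breather of amplitude $\lesssim\sqrt E$ with
\begin{equation}\label{upper}
\omega^2\geq\Omega^2+\mu,\qquad E^{(r-2)/2}\lesssim\mu/S_r(\mu).
\end{equation}
Hence, in the hard case, breathers with $\omega>\Omega$ have a threshold if and only if $S_r(\mu)\lesssim\mu$.}

Since $S_p$ is nonincreasing in $p$, each lattice has a critical order $r_c=\inf\{p:S_p(\mu)\lesssim\mu\}$, possibly infinite.

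For the proof we use the time $\tau=\omega t$ and denote averages over $\tau$ by $\av{\cdot}$. Let $Z$ be the Hilbert space of $2\pi$-periodic, $\ell^2$-valued functions of zero mean, with $\|z\|^2=\av{|z'|^2}$. Then $\av{|z|^2}\leq\|z\|^2$ and $|z(\tau)|\leq2\|z\|$. With $y=\bar y+Bz$, $\bar y\in Y$, $z\in Z$, the equations of motion are
\begin{equation}\label{eom}
\omega^2z''+B^*U'(\bar y+Bz)=0 .
\end{equation}
Any $\bar y\in Y$ comes from a static displacement $\bar x$. Indeed, $B^*\varphi\mapsto\bar y\cdot\varphi$ is well defined for finitely supported $\varphi$, and a linear extension to all finitely supported sequences gives a sequence $\bar x$ with $B\bar x=\bar y$.

Existence is reduced to finding a trial state. Put $D(a)=a\cdot(\Omega^2-L)a$. For fixed $0<\kappa'<\kappa$ and $A=Ba$, define
\begin{multline}\label{T}
T(a)=\sum_b\Big[\av{R_b(A_b\cos\tau)}\\
-\frac{\av{R_b'(A_b\cos\tau)}^2}{2\kappa'}\Big]-\frac{D(a)}4 .
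\end{multline}

{\bf Lemma.} {\em For any $C^2$ potentials as above, if $|a|$ is sufficiently small and $T(a)>0$, there is a breather of amplitude $\lesssim\sqrt E$ with $E\leq2\Omega^2|a|^2$ and $\omega^2\geq\Omega^2+2T(a)/|a|^2$.}

The proof follows the variational idea of \cite{AuKoKa,FW}, namely to beat the value attained by phonons. A penalty term will control both energy and frequency.

Choose $0<\eta\leq\kappa-\kappa'$ with $\eta\|B\|^2\leq\Omega^2$, and modify $R_b$ outside a neighborhood of zero so that $|R_b''|\leq\eta$ everywhere. Define
\begin{equation}
P(z)=\min_{\bar y\in Y}\av{U(\bar y+Bz)} .
\end{equation}
The minimized function is uniformly convex with constant $\kappa'$, and its gradient at $\bar y=0$ is the projection of $\av{R'(Bz)}$ onto $Y$. Thus the minimizer $\bar y(z)$ is unique and Lipschitz in $z$, the functional $P$ is $C^1$, and
\begin{equation}\label{P}
0\leq\av{U(Bz)}-P(z)\leq|\av{R'(Bz)}|^2/(2\kappa').
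\end{equation}
In particular, $P(z)\leq\Omega^2\|z\|^2$. With $K_0=|a|^2/2$ and $\varepsilon=T(a)/|a|^2$, let
\begin{equation}
F(z)=P(z)-\Big(\frac{\Omega^2}2+\varepsilon\Big)\|z\|^2-\frac{\Omega^2}{K_0}\big(\|z\|^2-K_0\big)_+^2 .
\end{equation}
By (\ref{P}), $F(a\cos\tau)\geq T(a)/2>0$, whereas $F\leq0$ for $\|z\|^2\geq2K_0$. Ekeland's principle \cite{Ekeland} states that a $C^1$ functional bounded above has a maximizing sequence $z_n$ along which its derivative tends to zero. Here this means
\begin{equation}\label{PS}
\av{U'(\bar y(z_n)+Bz_n)\cdot B\zeta}-\omega_n^2\av{z_n'\cdot\zeta'}\to0
\end{equation}
for $\zeta\in Z$, with $\|z_n\|^2\leq|a|^2$ and bounded $\omega_n^2\geq\Omega^2+2\varepsilon$.

From $F(z_n)>0$ we get $\sum_b\av{R_b((Bz_n)_b)}>\varepsilon\|z_n\|^2$. Since $R_b(y)=o(y^2)$, the amplitude of $Bz_n$ stays away from zero. We translate its maximum to a fixed cell and pass to a subsequence for which $\omega_n\to\omega$, and $z_n\rightharpoonup z$, $\bar y(z_n)\rightharpoonup\bar y$ weakly. Each component converges uniformly in $\tau$, so $z\neq0$. Taking limits in (\ref{PS}) for finitely supported $\zeta$, and in the condition $B^*\av{U'}=0$ for the minimizer, gives (\ref{eom}) and $\bar y=\bar y(z)$.

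Finally, $\omega^2\|z\|^2=\av{[U'(y)-U'(\bar y)]\cdot Bz}\leq2\Omega^2\|z\|^2$. Therefore $E=\omega^2\|z\|^2/2+P(z)\leq2\Omega^2|a|^2$. As $\kappa'|y|^2\leq2E$, the modification of $R_b$ is not felt for small $|a|$. This proves the Lemma.

To prove Theorem 1(b), choose a unit vector $e=\Pi_\mu e$ with $\|e\|_r^r\geq S_r(\mu)/2$. The vector $(\Omega^2-L)e$ is also in the range of $\Pi_\mu$, so its $\ell^r$ norm is at most $\mu S_r^{1/r}\leq2\mu\|e\|_r$. For small $\mu$ it follows that $\|e\|_r\lesssim\|Le\|_r\lesssim\|Be\|_r$.

For a hard term and small $A_b$, the bracket in (\ref{T}) is $\gtrsim|A_b|^r$. If $r\neq4$, its second part is of higher order. If $r=4$, the bracket is at least $[3\gamma_b/32-\alpha_b^2/(8\kappa')+o(1)]A_b^4$, and we take $\kappa'$ close to $\kappa$. Consequently, for some $c>0$ and all small $t>0$,
\begin{equation}
T(te)\geq c\,t^rS_r(\mu)-\mu t^2/4 .
\end{equation}
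The Lemma with $t^{r-2}=\mu/[cS_r(\mu)]$ yields (\ref{upper}).

For part (a) we first derive an inequality of the Gagliardo-Nirenberg type used in \cite{Weinstein,FJMM}. Let $\mu>D(a)/|a|^2$. Split $a$ into $\Pi_\mu a$ and the pieces $(\Pi_{2^{j+1}\mu}-\Pi_{2^j\mu})a$, $j\geq0$, whose $\ell^2$ norms are at most $2^{-j/2}|a|$. Since $\nu/r<1/2$, summation gives $\|a\|_r\lesssim\mu^{\nu/r}|a|$, and hence
\begin{equation}\label{GN}
\|a\|_r^r\lesssim|a|^{r-2\nu}D(a)^\nu .
\end{equation}

Given a breather, let $u=\tilde u$ be the first harmonic of $z$, and set $v=B(z-u)+\bar y$ and $\tilde v=B(z-u)-\bar y$. (The symbol $\tilde u$ is kept for later use.) We multiply (\ref{eom}) by $z$ and use $\av{U'(y)}\cdot\bar y=0$ to obtain
\begin{align}
X&:=\omega^2\|z\|^2-\av{z\cdot Lz}+\textstyle\sum_b\kappa_b\bar y_b^2\nonumber\\
&\phantom{:}=\av{R'(Bu+v)\cdot(B\tilde u+\tilde v)} .\label{X}
\end{align}
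With $K=\av{|u|^2}$, expansion in harmonics shows that
\begin{equation}\label{coercive}
X\gtrsim(\omega^2-\Omega^2)K+\av{D(u)}+\av{|v|^2+|\tilde v|^2}.
\end{equation}

At small amplitude $|\dot x|^2+|y|^2\lesssim E$, so $|u|$, $|\tilde u|$, $|v|$, $|\tilde v|$ are $\lesssim\sqrt E$ at all times. The remainder in (\ref{order}) then contributes $\lesssim\av{\|u\|_r^r+\|\tilde u\|_r^r}+E^{(r-2)/2}X$ to (\ref{X}). For the quadratic force we have
\begin{equation}\label{cancel}
\sum_b\alpha_b\av{(Bu)_b^2(B\tilde u)_b}=0 .
\end{equation}
Its other terms contain $v$ or $\tilde v$. By the Cauchy-Schwarz inequality they are at most $X/4+C\av{\|u\|_4^4+\|\tilde u\|_4^4}+C\sqrt E\,X$. They occur only for $r\leq4$, where $\|u\|_4^4\leq\|u\|_r^r$ for small $E$. Absorbing the small multiples of $X$, we find
\begin{equation}\label{absorb}
X\lesssim\av{\|u\|_r^r+\|\tilde u\|_r^r}.
\end{equation}
Here $X>0$, so $K>0$. As $|u|^2\leq2K$, (\ref{GN}) and Jensen's inequality give $X\lesssim K^{r/2-\nu}X^\nu$. Together with (\ref{coercive}) and $K\lesssim E$, this proves (\ref{lower}) and completes the proof of Theorem 1.

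Lower bounds on $S_p$ come from wave packets (Knapp's example). Let one component of $a$ have as its Fourier transform the indicator function of a small parallelepiped of volume $\mathcal{V}$, the other components being of no larger $\ell^2$ norm. Then $|a|^2\asymp\mathcal{V}$, and $|a_i|\gtrsim\mathcal{V}$ on the $\gtrsim1/\mathcal{V}$ cells of a dual parallelepiped. Thus
\begin{equation}\label{packet}
\|a\|_p^p\gtrsim\mathcal{V}^{(p-2)/2}|a|^p .
\end{equation}

In particular, take a cube of side $\rho$ around a wave vector at which $\Omega^2$ is attained, with the corresponding eigenvector $e$ as constant polarization. The smooth function $e^*L(k)e$ is maximal at the center, so $D(a)\lesssim\rho^2|a|^2$. For $p<2+4/d$ this contradicts (\ref{GN}) with $r=p$ and $\nu=1$. Hence every lattice satisfies
\begin{equation}\label{universal}
r_c\geq2+4/d .
\end{equation}

{\em Systems with generic nonanalytic potentials:} Fix the harmonic part of (\ref{H}). Let $\mathcal{C}^s$ be the space of anharmonicities $R=(R_b)$ obtained by closing the polynomial ones in the H\"older norm of $C^s[-1,1]$. For integer $s$ it consists of all $C^s$ anharmonicities. A property is generic if it holds on a countable intersection of open dense sets.

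By the hypercubic model we mean that of \cite{Kastner1,Kastner2}, with one coordinate per site of $\mathbb{Z}^d$. It has a nearest-neighbor potential $W(x_i-x_j)$ with $W''(0)>0$, and an on-site potential with either $V''(0)>0$ or $V\equiv0$.

{\bf Theorem 2.} {\em Let $2\leq s<4$.

(a) On any lattice with $s<r_c$, in particular whenever $d(s-2)<4$, a generic $R\in\mathcal{C}^s$ has breathers of arbitrarily low energy and amplitude.

(b) In the hypercubic model, nonresonant breathers have a threshold for every anharmonicity of order $r\geq2+4/d$, in particular for every $R\in\mathcal{C}^s$ if $d(s-2)\geq4$.}

For (a), take $\kappa'=\kappa/2$. Let $G_n$ be the set of $R$ for which some $a$ with $|a|<1/n$ and $\|Ba\|_\infty\leq1$ has $T(a)>0$. It is open, because $T(a)$ is continuous in $R\in C^2$.

To see that it is dense, choose $s<r<\min(r_c,4)$ and add $\varepsilon|y|^r\in\mathcal{C}^s$ to each term of a polynomial $R$. The even part of the polynomial is $O(y^4)$, so the sum is hard of order $r$ for every $\varepsilon>0$. Since $S_r(\mu)/\mu$ is unbounded, the trial states constructed above place it in all $G_n$. The Lemma applies to every $R\in\bigcap_nG_n$, which proves (a). The argument is unchanged if some potentials are required to be even, or equal to each other.

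For (b), the wave vectors selected by $\Pi_\mu$ fill a volume $\lesssim\mu^{d/2}$. Hence $\|\Pi_\mu a\|_\infty\lesssim\mu^{d/4}|a|$ and $S_p\lesssim\mu^{d(p-2)/4}$, so that $S_r\lesssim\mu$. If $V\equiv0$, nonresonance means $\omega>\Omega$, and Theorem 1(a) applies.

Otherwise the band is $[\Omega_0,\Omega]$ with $\Omega_0>0$, and nonresonance forces $\omega>\Omega-\Omega_0$. Let $x_m$ be the harmonics of $x$, and define $\tilde x$ by reversing the sign of those with $|m|\omega<\Omega_0$. Their number is bounded. Multiplying the equations of motion by $\tilde x$ gives
\begin{equation}
X:=\sum_mx_m^*\,|m^2\omega^2-L|\,x_m=\av{R'(Bx)\cdot B\tilde x}.
\end{equation}
Let $u$ and $\tilde u$ collect the Fourier components of $x$ and $\tilde x$ for which $(m\omega,k)$ lies within $\min(\Omega_0,\pi)/4$ of $(\pm\Omega_0,0)$ or $(\pm\Omega,(\pi,\dots,\pi))$. Put $v=B(x-u)$ and $\tilde v=B(\tilde x-\tilde u)$.

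On the remaining components $|m^2\omega^2-L(k)|\gtrsim1$, so $\av{|v|^2+|\tilde v|^2}\lesssim X$. No three of the retained pairs $(m\omega,k)$ sum to zero: the wave vectors require an even number of upper edges, and the three edge frequencies then sum to at least $\Omega_0$ in modulus. Thus (\ref{cancel}) holds, and (\ref{absorb}) follows as before.

Multiplication by $(-1)^{i_1+\dots+i_d}$ turns $L-\Omega_0^2$ into $\Omega^2-L$. Therefore (\ref{GN}) with $\nu=1$ applies at both edges, to each of the boundedly many harmonics of $u$ and $\tilde u$. We obtain $X\lesssim E^{(r-2)/2}X$ with $X>0$, which proves (b).

The generic critical dimension of the hypercubic model is thus
\begin{equation}
d_c=\begin{cases}\infty&\text{for }s=2,\\ 4/(s-2)&\text{for }2<s<4.\end{cases}
\end{equation}
For $s=2$, intersecting over $d$ gives one generic set of pairs $(V,W)$ without threshold in any dimension.

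The potentials of \cite{Kastner1} have cubic coefficients $V_3^\pm$ and $W_3^\pm$ on the two sides of zero. They are of order three, and hard if $V_3^+>V_3^-$ and $W_3^+>W_3^-$ (the first condition being dropped for $V\equiv0$). For them, Theorems 1 and 2 prove $d_c=4$. Like the value two, however, this value is destroyed by arbitrarily small $C^2$ perturbations.

{\em Systems with analytic potentials and a degenerate band edge:} Let $n=d+1$. The points of $\mathbb{Z}^n$ with coordinate sum $0$ or $1$ form the honeycomb lattice for $d=2$, the diamond lattice for $d=3$, and their analogue for any other $d$. Each site has $n$ first neighbors and $n(n-1)$ second neighbors. We assign one coordinate to each site, and potentials with force constants $\phi_1,\phi_2>0$ to the two kinds of bonds. An on-site potential with force constant $\phi_0>0$ may be added; otherwise $\phi_0=0$. Put $g=\phi_2/\phi_1$.

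{\bf Theorem 3.} {\em The critical order is
\begin{equation}\label{table}
r_c=\begin{cases}
14/3,&d=2,\ g>\frac16,\ g\neq\frac12,\\
4,&d=3,\ \frac18<g<\frac14,\\
30/7,&d=3,\ g>\frac14,\\
4,&d\geq4,\ g>\frac14,\ g\neq\frac12,
\end{cases}
\end{equation}
and $S_{r_c}(\mu)\lesssim\mu$ in each case. In the first and third cases, for analytic potentials obeying (\ref{open}) and every small $\mu>0$, there is a breather with $\omega-\Omega\asymp\mu$ and
\begin{equation}\label{laws}
E\asymp\begin{cases}(\omega-\Omega)^{1/4},&d=2,\\(\omega-\Omega)^{1/8},&d=3.\end{cases}
\end{equation}
Up to a constant, no breather of small amplitude just above the band has lower energy.}

By (\ref{universal}) there is no threshold for $d=1$ either. For $g>\frac14$, $g\neq\frac12$, and analytic potentials obeying (\ref{open}), breathers above the spectrum therefore have a threshold exactly when $d\geq4$. For $\phi_0=0$ these are all the nonresonant breathers.

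The origin of (\ref{laws}) can be pictured as follows. A frequency shift $\mu$ requires an amplitude of order $\sqrt\mu$. A packet filling a volume $\mathcal{V}$ of wave vectors occupies $1/\mathcal{V}$ cells, so it costs an energy $\mu/\mathcal{V}$. An ordinary band edge offers only $\mathcal{V}\sim\mu^{d/2}$. Here the edge is a whole curve or surface, which offers $\mu^{3/4}$ and $\mu^{7/8}$, respectively.

We turn to the proof. The first-neighbor adjacency matrix $\mathcal{A}$ has the Bloch eigenvalues $\pm|\Lambda|$, where $\Lambda=\sum_{j=1}^ne^{i\theta_j}$ and the $\theta_j$ are defined up to a common shift. The second-neighbor adjacency matrix is $\mathcal{A}^2-n$. With $\lambda=1/(2g)<n$, it follows that
\begin{equation}
L=\Omega^2-\phi_2(\mathcal{A}+\lambda)^2,\quad\Omega^2=\phi_0+\phi_2(n+\lambda)^2 .
\end{equation}
The upper edge is attained on $\Sigma=\{|\Lambda|=\lambda\}$, known in frustrated magnetism as the spiral surface \cite{Spiral}. For small $\mu$, the projection $\Pi_\mu$ selects one branch on the shell $\big||\Lambda|-\lambda\big|\leq\delta$, where $\delta=(\mu/\phi_2)^{1/2}$.

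We begin with the lower bounds. The shell has volume $\gtrsim\delta$. Projecting a single-site vector therefore gives $\|a\|_\infty\gtrsim\delta^{1/2}|a|$, so $S_p\gtrsim\mu^{p/4}$ and $r_c\geq4$. For $d=2$ the shell contains a tangent rectangle with sides of order $\delta$ and $\delta^{1/2}$.

For $d=3$, put $\theta=(k_3+k_1,k_3-k_1,k_2-k_3,-k_2-k_3)$. Then
\begin{equation}
\tfrac14|\Lambda|^2=(\cos k_1+\cos k_2)^2-4\cos k_1\cos k_2\sin^2k_3 .
\end{equation}
If $\lambda\leq2$, choose $k_*$ with $\cos k_*=\lambda/2$. We have $|\Lambda|=\lambda+O(\delta)$ on the parallelepiped
\begin{gather}
|k_1-\tfrac\pi2+(k_2-k_*)\sin k_*|\leq\delta,\nonumber\\
|k_2-k_*|\leq\delta^{1/2},\qquad|k_3|\leq\delta^{1/4}.
\end{gather}
Using (\ref{packet}), we conclude that
\begin{equation}\label{Sp}
S_p(\mu)\gtrsim\mu^{(1+\sigma)(p-2)/4},
\end{equation}
with $\sigma=\frac12$ for $d=2$, and $\sigma=\frac34$ for $d=3$, $\lambda\leq2$. This already proves the absence of a threshold, also at the values $g=\frac12$ ($d=2$) and $g=\frac14$ ($d=3$) omitted in (\ref{table}).

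The upper bounds use Fourier restriction theory, as was done for a spherical band edge in \cite{FJMM}. Related estimates for hypercubic Fermi surfaces and for generic surfaces are found in \cite{Fermi}. We need two known results on a compact smooth hypersurface.

(i) If the Fourier transform of each smooth density on it is $O(|x|^{-\sigma})$, then the Fourier transform maps $L^2$ of the surface boundedly into $L^p(\mathbb{R}^d)$ for $p=2+2/\sigma$ \cite{Greenleaf}.

(ii) An admissible $\sigma$ is obtained locally from the height of the surface over its tangent plane. Each nondegenerate direction contributes $\frac12$. A singularity $A_l$ (corank one, multiplicity $l$) contributes $1/(l+1)$. A singularity $D_4$ (two variables, cubic part with three distinct linear factors) contributes $\frac23$. These bounds are uniform in small smooth deformations \cite{Duistermaat}, so unused variables may be treated as parameters.

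By this uniformity, (i) applies uniformly to all level surfaces in the shell. Integrating across the shell and using the Cauchy-Schwarz inequality gives $\|\Pi_\mu a\|_p\lesssim\delta^{1/2}|a|$ for $p=2+2/\sigma$. Here we used that the $\ell^p(\mathbb{Z}^d)$ norm of a band-limited function is controlled by its $L^p$ norm. H\"older's inequality then gives
\begin{equation}\label{Spup}
S_p(\mu)\lesssim\mu^{(1+\sigma)(p-2)/4},\qquad2\leq p\leq2+2/\sigma .
\end{equation}
For $\sigma\leq1$ this range contains $p=2+4/(1+\sigma)$, at which the exponent equals one. It remains to show that $\sigma=\frac12,1,\frac34,1$ are admissible in the four cases of (\ref{table}).

Fix a point of $\Sigma$ and choose the common shift so that $\Lambda=\lambda$. With $c_j=\cos\theta_j$ and $s_j=\sin\theta_j$ at this point,
\begin{equation}
\textstyle\sum_jc_j=\lambda,\qquad\sum_js_j=0 .
\end{equation}
The gradient of $|\Lambda|$ is $-(s_j)$. It can vanish only if $n-\lambda$ is an even integer, so $\Sigma$ is smooth in all four cases. The corank and multiplicity of the height function are those of its Lagrange equations,
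\begin{equation}\label{Lagrange}
\sin\theta_j=\sqrt{1+q}\,s_j,\qquad\textstyle\sum_j\cos\theta_j=\lambda,
\end{equation}
at the given point and $q=0$.

If exactly $m\geq1$ of the $c_j$ vanish, the kernel of the linearization of (\ref{Lagrange}) consists of the variations $\xi$ supported on these indices with $\sum s_j\xi_j=0$. The corank is then $m-1$. Moreover $m\leq n-2$, since otherwise all $s_j$ would be integers. That would force $\lambda=1$ with $n$ odd, which is excluded.

If no $c_j$ vanishes, the corank is at most one. Eliminating the $\theta_j$ leaves $\sum_jc_j(1-qs_j^2/c_j^2)^{1/2}=\lambda$. The multiplicity is therefore the first $l\geq1$ for which
\begin{equation}
M_l=\sum_jc_j\,(c_j^{-2}-1)^l\neq0 .
\end{equation}

For $d=2$, a degenerate point needs $m=0$ and $M_1=0$. In terms of the elementary symmetric polynomials $e_l$ of the $c_j$, this reads $e_2=\lambda e_3$. The relation $\sum s_j=0$ implies $(\sum s_j^2)^2=4\sum_{j<l}s_j^2s_l^2$, that is,
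\begin{equation}
\lambda^4+2\lambda^2-3-4(\lambda^2+1)e_2+8\lambda e_3=0 .
\end{equation}
Together they give $(\lambda^2-1)(\lambda^2+3-4e_2)=0$. This is impossible, since $\lambda\neq1$, $\lambda<3$, and $e_2\leq\lambda^2/3$. Hence $\sigma=\frac12$.

For $d=3$ and $2<\lambda<4$, at most one $c_j$ is nonpositive. If one vanishes, the corank is zero, and if all are positive, $M_1>0$. If $c_4=-\chi<0$, the other three lie in $(0,1]$ and have the sum $\lambda+\chi$. Convexity of $1/c$ then gives
\begin{equation}
M_1\leq2+\frac1{\lambda+\chi-2}-\frac1\chi-\lambda<0 .
\end{equation}
All points are nondegenerate, and $\sigma=1$.

For $d=3$ and $0<\lambda<2$, the corank is at most one, and we show that the multiplicity is at most three. Let first $m=0$, and suppose $M_1=M_2=M_3=0$. Then the numbers $w_j=1/c_j$ satisfy
\begin{equation}
\textstyle\sum w_j^{-1}=\sum w_j=\sum w_j^3=\sum w_j^5=\lambda .
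\end{equation}
Let $e_l$ now denote the symmetric polynomials of the $w_j$, and put $h=(\lambda^2-1)/3$. By Newton's identities, the first three conditions give $e_3=\lambda e_4$, $e_1=\lambda$, and $e_2=e_4+h$. The fourth becomes
\begin{equation}
(h-1)(5e_4-h)=0 .
\end{equation}
This is impossible, as $|h|<1$ and $|e_4|\geq1$.

If $m=2$, say $c_1=c_2=0$, then $\lambda>0$ forces $s_1=-s_2$ and $c_3=c_4=\lambda/2$. In the variables $t_j=\cos\theta_j$, Eq.\ (\ref{Lagrange}) reduces to $t_1^2=t_2^2=-q$ and
\begin{equation}
t_1+t_2+\lambda\big[(1+t_1^2s_3^2/c_3^2)^{1/2}-1\big]=0 .
\end{equation}
Elimination of $t_2$ leaves $\lambda(s_3/c_3)^2t_1^3+O(t_1^4)=0$. Since $s_3\neq0$, the multiplicity is three. Hence $\sigma=\frac12+\frac14$.

For $d\geq4$, a point with two nondegenerate directions admits $\sigma=1$. At any other point the corank is at least $d-2\geq2$. Then $m=d-1\geq3$, and there is exactly one nondegenerate direction. Expanding $\sum\cos\theta_j=\lambda$ in the deviations $\xi_j$ gives the height
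\begin{equation}
\textstyle\sum s_j\xi_j=-\frac12\sum c_j\xi_j^2+\frac16\sum s_j\xi_j^3+O(|\xi|^4).
\end{equation}
Restrict the kernel to three indices with $c_j=0$, and put $\eta_j=s_j\xi_j$. On the plane $\eta_1+\eta_2+\eta_3=0$ the cubic part is $\frac12\eta_1\eta_2\eta_3$, which is of type $D_4$. The local exponent is at least $\frac12+\frac23$, so $\sigma=1$ is admissible.

This proves (\ref{table}). In the first and third cases, (\ref{Sp}) and (\ref{Spup}) give $S_4\asymp\mu^\nu$ with $\nu=\frac34$ and $\nu=\frac78$. For the breathers of Theorem 1(b), we then have $\mu^{1-\nu}\leq(\omega^2-\Omega^2)^{1-\nu}\lesssim E\lesssim\mu^{1-\nu}$. This is (\ref{laws}), and its optimality is (\ref{lower}). Theorem 3 is proved.

The absence of a threshold is stable under small changes of all the potentials of this model. Harmonic couplings of longer range are not included in this statement, since they can lift the degeneracy of the edge. Also, none of our lower bounds is claimed for resonant periodic solutions.

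{\em Systems without harmonic coupling:} The Lemma also covers the sonic vacuum considered in \cite{Kastner1}, with a harmonic on-site potential and a hard interaction of order $r$ with $W''(0)=0$, for example $W=|y|^3/3$. Here $D\equiv0$, and a displacement $t$ of a single site has $T\gtrsim t^r$ for small $t>0$. Breathers of arbitrarily low energy therefore exist in every dimension, as predicted there.

\end{document}
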